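\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\M}{{\cal M}}
\newcommand{\F}{{\cal F}}
\newcommand{\A}{{\cal A}}
\newcommand{\U}{{\cal U}}
\newcommand{\W}{{\bf W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}
\begin{center}
{\LARGE The $O(d+1,d+n+1)$ Orbit of Kerr and a Sharp\\[2mm]
Penrose Inequality in Heterotic String Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the black holes generated from Kerr by the linear action of
$O(d+1,d+n+1)$ on the matrix vector $\W$ minimize the mass in toroidally
compactified heterotic string theory. The orbit contains a globally regular
black hole for all electric and magnetic charges, moduli and angular
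momenta, and for every horizon area above the extremal value. Any maximal
axisymmetric initial data set with one inner end has at least the mass of
the black hole with the same charges, moduli, angular momentum and least
enclosing area. Equality forces the data to contain the exterior of that
black hole. A sharp mass--angular momentum--charge inequality follows. The
results hold for all $d$ and $n$, and extend to $N=8$ supergravity.
\end{abstract}

\section{Introduction}

The massless bosonic fields of the heterotic string, reduced on a torus to
three dimensions, form a gravitating $\sigma$--model with symmetry group
$O(d+1,d+n+1)$ \cite{ms,sen,bmg}. This model can be written in terms of
matrix Ernst potentials \cite{hk}. Barbosa--Cendejas and Herrera--Aguilar
\cite{bh} replaced the potentials by a matrix vector $\W$ on which the group
acts linearly. They proposed this action as a way to generate solutions, and
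noted that the rotating black hole with all charges was unknown. The static
spherical one had been found in \cite{cy}. A generating solution for the
rotating one, together with its area formula, was later obtained by Chow and
Comp\`ere \cite{cc}.

Cosmic censorship suggests that these solutions have the least mass among
all configurations, stationary or not, with the same conserved quantities
and area. Such statements have mostly been studied in vacuum and in
Einstein--Maxwell (EM) theory. Bounds without an area term were proved in
\cite{dain,chc,sz}. Khuri, Sokolowsky and Weinstein \cite{ksw} included an
area, at the price of a horizon integral of undetermined sign. The sharp
Kerr--Newman Penrose inequality is the subject of the recent preprint
\cite{oai}, which we do not use. For dilaton--axion gravity, Rogatko
\cite{rog} stated a mass bound without an area term. We know of no sharp
bound for the full heterotic theory.

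Here we prove one. In Section 2 we review the matrix vector and describe the
initial data. In Section 3 we use the symmetry group twice. The reduction
along time produces the black holes, which we show to be regular and to
realize all charges. The reduction along the rotation compares them with
arbitrary data, by the convexity method of \cite{sz,ksw}. We then control
the horizon integral by moving the inner boundary to a sphere determined by
a nonlinear Riemann--Hilbert problem. Section 4 contains our conclusions.

\section{The effective action and the matrix vector}

Compactification of $d-1$ dimensions leaves four--dimensional gravity coupled
to $2d+n-2$ Abelian vectors and to moduli $\Phi=(S,H)$. Here $S$ is a
positive symmetric $2\times2$ matrix with $\det S=1$. The matrix $H$ is
positive and symmetric with $HLH=L$, where $L=\diag(1_{d-1},-1_{d+n-1})$; in
particular $H\ge\pm L$. The moduli space $\cal S$ carries the metric
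$|d\Phi|^2=\frac18\tr(S^{-1}dS)^2+\frac1{16}\tr(H^{-1}dH)^2$, and the duality
group $SL(2,\mathbb R)\times O(d-1,d+n-1)$ acts transitively on it.

For matrices with $2d+n-2$ rows and two columns we put
\[
|\zeta|^2=\tr(S\zeta^TH\zeta),\quad
\Omega(\zeta,\zeta')=\tr(\zeta^TL\zeta'\ep^T),\quad
{\cal J}\zeta=LH\zeta S\ep,\quad
\ep=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The field strengths and their duals are the columns of a closed two--form
$\F$, on which the Hodge star acts as $\cal J$. The charges and their quartic
invariant are
\[
\Gamma=\frac1{4\pi}\oint\F,\qquad I=\det(\Gamma^TL\Gamma).
\]

Let $\xi=\partial_0$ be a symmetry with $X=g(\xi,\xi)\ne0$, and write
$g=X(dx^0+\omega)^2+\gamma/|X|$. Define potentials by $d\zeta=i_\xi\F$ and
$\varpi=d\sigma-2\Omega(\zeta,d\zeta)$, where $\varpi=\pm X^2*_\gamma d\omega$
is the twist. Set $\M={\cal N}^T\diag(S/X,H,XS^{-1}){\cal N}$, with
\begin{equation}\label{M}
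{\cal N}=\begin{pmatrix}1&-2\zeta^TL&\sigma\ep-2\zeta^TL\zeta\\
0&1&2\zeta\\0&0&1\end{pmatrix},\qquad
\eta=\begin{pmatrix}0&0&1\\0&L&0\\1&0&0\end{pmatrix}.
\end{equation}
The field equations then say \cite{sen,bmg} that $\Psi=(X,\Phi,\zeta,\sigma)$
is a harmonic map and that
$R_{ij}(\gamma)=2\langle\partial_i\Psi,\partial_j\Psi\rangle$, for the target
metric
\begin{equation}\label{target}
\frac1{16}\tr(\M^{-1}d\M)^2=dx^2+|d\Phi|^2+\frac{|d\zeta|^2}{X}
+\frac{\varpi^2}{4X^2},\qquad x=\tfrac12\ln|X| .
\end{equation}
Up to a constant change of basis, the matrix vector of \cite{bh} is a matrix
$\W$ with $d+1$ rows such that
\[
\M=2\W^T(\W\eta\W^T)^{-1}\W-\eta .
\]
The group acts by $\W\to\W\U$ and $\M\to\U^T\M\U$, where $\U^T\eta\,\U=\eta$.
Left multiplication of $\W$ by an invertible matrix function does not change
$\M$. Thus the extremal ansatz of \cite{bh}, a scalar function times a
constant matrix, gives constant potentials and must be enlarged.

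For $X<0$ the metric (\ref{target}) is indefinite. For $X>0$ the target is
$O(d+1,d+n+1)/[O(d+1)\times O(d+n+1)]$, which is complete, simply connected
and nonpositively curved. So is $\cal S$.

By a \emph{data set} we mean smooth axisymmetric initial data
$(h,K,\F,\Phi,\dot\Phi)$ on $\mathbb R\times S^2$ that satisfy the
constraints and $\tr K=0$, with $h$ in Brill's form \cite{chr}
\[
h=r^2e^{2\alpha-2U}(ds^2+d\vartheta^2)+X(d\varphi+{\mathfrak a})^2,\qquad
X=r^2e^{-2U}\sin^2\vartheta,\qquad r=e^s .
\]
Regularity of the axis means that $\alpha=0$ there. As $r\to\infty$ we
require asymptotic flatness, with $U,\alpha=O_2(1/r)$,
$\Phi=\Phi_\infty+O(1/r)$ and $|K|,|\F|=O(r^{-2})$, and a finite ADM mass
\cite{chr,ksw}
\begin{equation}\label{adm}
4M=\lim_{r\to\infty}\int_0^\pi r\,[\,r\partial_r(2U-\alpha)+\alpha\,]
\sin\vartheta\,d\vartheta .
\end{equation}
Put $p=r^2e^{\alpha-2U}$ and $\psi=\ln(p\sin\vartheta)$. At the inner end we
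assume only that
\begin{equation}\label{inner}
|\ln p|\le C(1+|s|),
\end{equation}
which allows both asymptotically flat and cylindrical ends.

A curve from $\vartheta=0$ to $\vartheta=\pi$ generates a sphere of area
$2\pi\int e^\psi\sqrt{ds^2+d\vartheta^2}$. The infimum of these areas is the
\emph{least enclosing area} $A$.

For $\xi=\partial_\varphi$ the twist is $\varpi=\pm2*_h(\xi\wedge K(\xi))$.
The Gauss constraints and the axial momentum constraint provide $\zeta$ and
$\sigma$, as in \cite{chc,ksw}, so every data set defines a map $\Psi$. The
potentials are constant on each half--axis. We fix their integration
constants so that these values are
\begin{equation}\label{axis}
\zeta=\pm\Gamma,\qquad\sigma=\pm4J .
\end{equation}
This defines the conserved angular momentum $J$. It equals the ADM one when
$\F$ is asymptotically Coulombic.

The Hamiltonian constraint gives $R(h)\ge|K|^2+2|\F|^2+2|d\Phi|^2$. Moreover
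$|K|^2\ge|\varpi|^2/2X^2$ and $|\F|^2\ge|d\zeta|^2/X$. With $\nabla$ the flat
derivative in $(s,\vartheta)$, one also has
$\frac12r^2e^{2\alpha-2U}R(h)\le-\nabla^2\psi-|\nabla x|^2$, the defect being
proportional to $|d{\mathfrak a}|^2$. Hence
\begin{equation}\label{ham}
{\cal E}\equiv-\nabla^2\psi-|\nabla\Psi|^2\ge0 .
\end{equation}
Equality holds only if $d{\mathfrak a}$, $\dot\Phi$, and the components of
$K$ and $\F$ not determined by $\Psi$ all vanish.

\section{Black holes and the mass bound}

Let $A_*=8\pi\sqrt{|I+J^2|}$. We shall prove the following statements.

\medskip\noindent{\bf Theorem.}
{\it (a) For all $J,\Gamma,\Phi_\infty$ and $A_0>A_*$, the orbit of the Kerr
family contains a regular black hole with these quantities and horizon area
$A_0$. Its constant time slice is a data set with $A=A_0$. Its mass is a
function $M_{BH}(A_0,J,\Gamma,\Phi_\infty)$, strictly increasing in $A_0$,
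which is given parametrically by (\ref{par}).

(b) Every data set with $A>A_*$ satisfies
\begin{equation}\label{penrose}
M\ge M_{BH}(A,J,\Gamma,\Phi_\infty).
\end{equation}
If equality holds, the data contain a copy of the whole exterior slice of
that black hole.

(c) Every data set, whatever its area, satisfies
\begin{equation}\label{dain}
M\ge M_{ext}(J,\Gamma,\Phi_\infty)\equiv
\lim_{A_0\downarrow A_*}M_{BH}(A_0,J,\Gamma,\Phi_\infty).
\end{equation}}

By (a), neither bound can be improved.

\subsection*{The orbit of Kerr}

Let $|a|<m$ and $c=\sqrt{m^2-a^2}$. For $y\ge c$ put $u=a\cos\theta$,
$R=y^2-c^2$ and $D=y^2+u^2-m^2$. The Kerr solution has $X=-f_0$ and
$\sigma=\chi$, where
\begin{gather*}
E=f_0+i\chi=\frac{y-m+iu}{y+m+iu},\qquad
\omega_m=\frac{2ma(y+m)\sin^2\theta}{D}\,d\varphi,\\
\gamma=D\left(dy^2/R+d\theta^2\right)+R\sin^2\theta\,d\varphi^2 .
\end{gather*}
Take a constant two--column matrix $q$ and define
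\[
T=\tfrac12q^TLq,\qquad B=1+T^2-q^Tq,\qquad w=\sqrt{\det B},\qquad
\delta=\det T .
\]
After an $SO(2)$ rotation, $T=\diag(\tau_1,\tau_2)$. We call $q$
\emph{admissible} if $|\tau_i|<1$ and $B>0$. Since $q^Tq\ge\pm2T$, we then
have
\begin{equation}\label{w}
B_{ii}\le(1-|\tau_i|)^2,\qquad w\le(1-|\tau_1|)(1-|\tau_2|)\le1-|\delta| .
\end{equation}
Our solutions are
\begin{equation}\label{W}
\W=\begin{pmatrix}y+m-u\ep&0&m-y+u\ep\\0&(1_{d-1}\;\;0)&0\end{pmatrix}
\begin{pmatrix}1&0&0\\q&1&0\\-T&-q^TL&1\end{pmatrix}
\diag(w^{-1/2},1,w^{1/2})
\end{equation}
and their images under four--dimensional duality. The first factor is Kerr,
and the other two belong to the group. These are the black holes of
\cite{cc} in invariant form. We need their global properties.

The upper left block of $\M$ is $-Z/(wD)$, where
\begin{align}
Z&=\left[(y+m)^2+u^2\right]\left[(1-\chi\ep T)^T(1-\chi\ep T)+f_0^2T^2\right]
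-Dq^Tq\label{Z1}\\
&=DB+2mN,\qquad N=m(1+T^2)+y(1-T^2)+u(T\ep-\ep T).\label{Z2}
\end{align}
One finds $\det N=[m+y+(m-y)\delta]^2-D(\tau_1-\tau_2)^2$. Thus $N>0$ at
$y=0$, and so $N>0$ for $y\ge0$. It follows that $Z>0$ everywhere: use
(\ref{Z2}) where $D\ge0$ and (\ref{Z1}) where $D<0$. With
$\Lambda=\sqrt{\det Z}/w$, we obtain $X=-D/\Lambda$ and $S=Z/(w\Lambda)$.

The upper left block of $\eta\M^{-1}d\M$ is $-\ep\varpi/X^2$. Transforming
it and using $T\ep T=\delta\ep$ gives
\[
w\,\varpi/X^2=d\chi/f_0^2+\delta\,d\tilde\chi/\tilde f^2,\qquad
\tilde f+i\tilde\chi=1/E .
\]
Since $1/E$ is Kerr with mass $-m$, we get
$\omega=(\omega_m+\delta\omega_{-m})/w$. Introduce
\begin{gather*}
\nu_\pm=m^2(1\pm\delta)/w,\qquad \A(y)=2(\nu_-y/m+\nu_+),\\
P=D+2m\tr(B^{-1}N)-4m^2(\tau_1-\tau_2)^2/w^2,\qquad Q=\A^2+RP .
\end{gather*}
Then $\omega=a\A\sin^2\theta\,d\varphi/D$, and (\ref{Z2}) gives
$\Lambda^2=\A^2+DP$. With $y=c\cosh t$, the metric becomes
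\begin{equation}\label{metric}
g=-\frac{R\Lambda}{Q}(dx^0)^2+\Lambda(dt^2+d\theta^2)
+\frac{Q\sin^2\theta}{\Lambda}\Big(d\varphi-\frac{a\A}{Q}dx^0\Big)^2 .
\end{equation}
By (\ref{w}),
$\A'^2+P=D+2m\tr(B^{-1}N)+4m^2\det(1-T^2)/w^2\ge3m^2$. Therefore
\begin{equation}\label{Q}
Q-\A(c)^2=R(\A'^2+P)+2\A'\A(0)(y-c)\ge0 .
\end{equation}
So $Q>0$, and $x^0$ is a time function outside the horizon $y=c$. The axis
is regular because $Q=\Lambda^2+a^2P\sin^2\theta$.

The matter fields are regular too. The matrix $D\M$ is polynomial, and on
$D=0$ it has rank two with invertible upper left block. Hence
$-2\zeta^TL=\M_{11}^{-1}\M_{12}$ and
$H=\M_{22}-\M_{21}\M_{11}^{-1}\M_{12}$ are analytic, and $HLH=L$ keeps $H$
from degenerating. The form $\F$ is built from $d\zeta\wedge(dx^0+\omega)$
and $X^{-1}{\cal J}*_\gamma d\zeta$. On a slice it is therefore
$D^{-1}(F_1\sin^2\theta\,dy+F_2\,d\cos\theta)\wedge d\varphi$, with $F_i$
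analytic in $(y,\cos\theta)$. For $a\ne0$, the Einstein equations for the
smooth metric (\ref{metric}) bound its positive definite energy density at
the ergosurface, so $D$ divides $F_i$. For $a=0$ it is simply
$\Gamma\sin\theta\,d\theta\wedge d\varphi$.

Letting $t$ run over $\mathbb R$, with $r=\frac c2e^t$, we thus obtain a data
set. It has $e^{\psi}=\sqrt Q\sin\theta$. By (\ref{Q}), its least enclosing
area is the horizon area $4\pi\A(c)$.

The mass and angular momentum are read from (\ref{metric}). Since
$E=1-2m/y+O(y^{-2})$, neither $\Gamma$ nor $\Phi_\infty$ depends on $a$. For
$a=0$, near the horizon, $S\to1$, $H\to1$, $X\sim-wf_0$ and
$\zeta\sim\frac12\sqrt w f_0Lq$. The flux is
$|X|^{-1}R\,{\cal J}\partial_y\zeta$, up to a sign that we absorb in $q$.
Using $R\,\partial_yf_0=2mf_0$, we arrive at
\begin{equation}\label{par}
\begin{gathered}
M_0=\frac m2\tr\left[B^{-1}(1-T^2)\right],\qquad
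\Gamma=\frac{m\,q\ep}{\sqrt w},\qquad J=\frac{a\nu_-}{m},\\
I=\nu_+^2-\nu_-^2,\qquad A_0=8\pi\Big(\nu_++\sqrt{\nu_-^2-J^2}\Big).
\end{gathered}
\end{equation}

\subsection*{All charges and moduli occur}

Consider first $a=0$, and write $A_0=4\pi r_0^2$, so that
$r_0^2=4m^2/w=2(\nu_++\nu_-)$. Fix $\Gamma$, $m$ and the horizon moduli
$\Phi_H$. A duality depending continuously on $\Phi_H$ brings $\Phi_H$ to
$(1,1)$. Then (\ref{par}) forces $q=q_1/r_0$ and $T=T_1/r_0^2$, with $q_1$
and $T_1$ fixed. The matrix
\[
r_0^2B=r_0^2+T_1^2/r_0^2-q_1^Tq_1
\]
increases strictly for $r_0^2>\|T_1\|$. By (\ref{w}), it is not positive
definite in the limit $r_0^2\downarrow\|T_1\|$. Hence the remaining condition
$\det(r_0^2B)=16m^4$ has exactly one admissible solution. This defines a
continuous map $(m,\Phi_H)\mapsto(m,\Phi_\infty)$.

Write $f_0=e^{-2ml}$ with $0\le l<\infty$, and let $V(\Phi)=|\Gamma|^2$. The
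static equations for the curve $(x,\Phi)$ in $\mathbb R\times{\cal S}$ are
\cite{fgk}
\begin{equation}\label{fgk}
\nabla_l(x',\Phi')=\tfrac12\grad(e^{2x}V),\qquad
x'^2+|\Phi'|^2-e^{2x}V=m^2 .
\end{equation}
Along any geodesic, $e^{2x}V$ is a sum of exponentials with nonnegative
coefficients, so it is convex. As the curvature is nonpositive, the squared
distance between two solutions is convex in $l$. For equal $m$ it is bounded,
hence nonincreasing. Since $x(0)=0$, this gives
\[
{\rm dist}(\Phi_H,\tilde\Phi_H)\le{\rm dist}(\Phi_\infty,\tilde\Phi_\infty).
\]
So $\Phi_H\mapsto\Phi_\infty$ is injective and proper. By invariance of
domain, $(m,\Phi_H)\mapsto(m,\Phi_\infty)$ is a homeomorphism onto
$(0,\infty)\times{\cal S}$.

For fixed $\Gamma$ and $\Phi_\infty$ we therefore have a continuous function
$r_0(m)\ge2m$. We claim that $r_0^4\to4|I|$ as $m\to0$. At $l=0$,
(\ref{fgk}) gives $M_0^2\le m^2+V_\infty$. Work in the frame (\ref{W}) and
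put $\Sigma=S_\infty^{-1}=wB^{-1}$. Then
\[
8mM_0=r_0^2\tr\Sigma(1-T^2),\qquad
V_\infty=\tfrac14r_0^2\tr(\Sigma q^TH_\infty q)\ge\tfrac12r_0^2\,|\tr\Sigma T| .
\]
Because $1\le|\tau_i|+(1-\tau_i^2)$, these imply
$|\Sigma_{11}-\Sigma_{22}|\le(2V_\infty+8mM_0)/r_0^2$. Also
$\Sigma_{11}\Sigma_{22}\ge\det\Sigma=1$. Along any sequence $m\to0$ on which
$r_0$ stays away from zero, both $\Sigma_{ii}$ are thus bounded below. The
first relation then gives $|\tau_i|\to1$. The claim follows from
$4|I|=r_0^4|\delta|$. Consequently $\nu_++\nu_-$ takes every value above
$\sqrt{|I|}$.

Given $J$ and $A_0>A_*$, define positive numbers $\nu_\pm$ by
\begin{equation}\label{nu}
\nu_+=\frac{A_0}{16\pi}+\frac{4\pi(I+J^2)}{A_0},\qquad
\sqrt{\nu_-^2-J^2}=\frac{A_0}{16\pi}-\frac{4\pi(I+J^2)}{A_0}.
\end{equation}
They satisfy $\nu_+^2-\nu_-^2=I$, so they belong to one of the static
solutions just found. Setting $a=mJ/\nu_-$ gives the black hole required in
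(a). By (\ref{w}) we have $m^2\le\nu_\pm$, so $c^2$ is at most each of the
two expressions in (\ref{nu}). In particular
\begin{equation}\label{c0}
c\to0\quad\hbox{as}\quad A_0\downarrow A_* .
\end{equation}

\subsection*{Comparison with arbitrary data}

Take a data set and a black hole with the same $J,\Gamma,\Phi_\infty$. Let
$\Psi_0$ and $\psi_0$ be the axial fields of the black hole on the
half--strip $\Pi=\{z=t+i\theta:\ t\ge0,\ 0\le\theta\le\pi\}$. Its reduction
along $\partial_\varphi$ has
$\gamma=-\rho^2(dx^0)^2+e^{2\psi_0}|dz|^2$, where $\rho=c\sinh t\sin\theta$.
Hence
\begin{equation}\label{bheq}
\nabla^2\rho=0,\qquad\nabla\cdot(\rho\nabla\Psi_0)=0,\qquad
-\nabla^2\psi_0=|\nabla\Psi_0|^2 .
\end{equation}
Consider any conformal embedding of $\Pi$ into the orbit space of the data
of the form
\begin{equation}\label{G}
s+i\vartheta=G(z)=z+\ln(c/2)+b(e^{-z}).
\end{equation}
Here $b$ is holomorphic in the unit disc, smooth up to the boundary, real on
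the real axis, and $b(0)=0$. The pulled back fields $\Psi_G=\Psi\circ G$ and
$\psi_G=\psi\circ G+\ln|G'|$ satisfy (\ref{ham}) with
${\cal E}_G=|G'|^2{\cal E}\circ G$. At infinity $e^G$ is a translation along
the axis up to $O(1/r)$, so the fall--off conditions and (\ref{adm}) are
unchanged.

Put $\beta=\psi_G-\psi_0$ and $v=\exp_{\Psi_0}^{-1}\Psi_G$. We claim that
\begin{equation}\label{master}
4(M-M_0)\ge c\int_0^\pi\beta(0,\theta)\sin\theta\,d\theta
+\int_\Pi\rho\left({\cal E}_G+\big|\nabla|v|\big|^2\right)dt\,d\theta .
\end{equation}
In nonpositive curvature a Jacobi field $\xi$ obeys $(|\xi|^2)''\ge2|\xi'|^2$.
Applying this along the geodesics from $\Psi_0$ to $\Psi_G$ gives
\[
|\nabla\Psi_G|^2\ge|\nabla\Psi_0|^2+2\langle\nabla\Psi_0,\nabla v\rangle
+\big|\nabla|v|\big|^2 .
\]
By (\ref{bheq}), the vector field
$Y=\rho\nabla\beta-\beta\nabla\rho+2\rho\langle\nabla\Psi_0,v\rangle$
therefore satisfies
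$\nabla\cdot Y\le-\rho({\cal E}_G+|\nabla|v||^2)$. Its outward flux through
$t=0$ is the first integral in (\ref{master}). It remains to compute the
fluxes through the axis and at infinity.

Each of the two conditions (\ref{axis}) defines a totally geodesic copy of
$\mathbb R\times{\cal S}$ in the target, on which $x$ is a linear coordinate.
Integrate $|d\zeta|\le\sqrt X|\F|$ and $|\varpi|\le2X|K|$ from the nearer
half--axis. This shows that $\Psi_0$ and $\Psi_G$ both lie within distance
$O(\sin\theta/r)$ of the same copy.

At the axis it follows that $\langle\grad x,v\rangle\to x-x_0$, while
$\tan\theta\,\partial_\theta\Psi_0-\grad x\to0$. Thus $Y_\theta$ tends to
$\pm c\sinh t\,[2(x-x_0)-\beta]$. This vanishes because both axes are
regular.

At infinity $|v|=O(1/r)$ and $\partial_t\Psi_0=\grad x+O(1/r)$. The Hessian
of $x$ is bounded, by homogeneity, so
$\langle\partial_t\Psi_0,v\rangle=x-x_0+O(r^{-2})$. Let brackets denote the
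difference between the data and the black hole. Then $\beta=[\alpha-2U]$,
$x-x_0=-[U]$, and
\[
Y_t=r\sin\theta\,\big(r\partial_r[\alpha-2U]-[\alpha]\big)+O(1/r).
\]
By (\ref{adm}) the flux is $-4(M-M_0)$, which proves (\ref{master}).

\subsection*{Choice of the inner boundary}

The boundary term in (\ref{master}) is the mean of the logarithm of an area
density. A lower bound on the area does not bound this mean from below unless
the area is spread evenly. Let $A>0$ and $p_0=A/4\pi$. We show that for every
$c>0$ there are embeddings $G_j$ of the form (\ref{G}), with
$|{\rm Im}\,b_j|<\pi$, such that
\begin{equation}\label{unif}
\int_0^\pi\big[\ln(p_0\sin\theta)-\psi_{G_j}(0,\theta)\big]_+\,d\theta\to0 .
\end{equation}

First we construct a new angular function. Fix $p_1<p_0$ and $s_0>1$, and
work on the rectangle $|s|\le s_0+1$, $0\le\vartheta\le\pi$. In the metric
$e^{2\psi}(ds^2+d\vartheta^2)$, the distance from $\vartheta=0$ is at least
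$2p_0$ on $\vartheta=\pi$. Truncate this distance function near $0$ and
$2p_0$, mollify it, and rescale it slightly. The result is a smooth function
$\mu$ with $|\nabla\mu|\le e^\psi$. It is constant near each half--axis, and
the two constants differ by more than $2p_1$.

By Sard's theorem we can choose, between these constants, finitely many
disjoint compact intervals of total length greater than $2p_1$ that consist
of regular values of $\mu$ and of its restrictions to the sides
$|s|=s_0+1$. Each such level set separates the half--axes, so it contains an
arc joining these sides. Following one arc over each interval, we obtain
disjoint bands. The regions between them are again smooth rectangles. Hence
all these arcs are leaves of a smooth foliation by arcs transverse to the
sides. We describe it by a submersion $\Theta_0$ onto $[0,\pi]$, equal to
$\vartheta$ near the axis.

Let $\kappa(\lambda)$ be the minimum of $e^\psi/|\nabla\Theta_0|$ on the leaf
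$\Theta_0=\lambda$. On the bands $\kappa\ge|d\mu/d\Theta_0|$, so
$\int_0^\pi\kappa>2p_1$. Also, $\kappa/\sin\lambda$ is continuous and positive
on $[0,\pi]$. Choose a smooth $\kappa_1\le\kappa$ with integral $2p_1$, such
that $\kappa_1/\sin\lambda$ is positive everywhere and constant near the
endpoints. Define $\Theta$ by $p_1(1-\cos\Theta)=\int_0^{\Theta_0}\kappa_1$.
Then $\Theta$ has no critical points and $p_1|\nabla\cos\Theta|\le e^\psi$.

Next we extend $\Theta$ beyond $|s|\le s_0$. Replace its argument $s$ by a
function of slope at most one that increases strictly until it reaches
$\pm(s_0+1)$ and is constant afterwards. In the constant region
$\partial_\vartheta\Theta>0$, by transversality. Further out, interpolate
linearly between $\Theta$ and $\vartheta$. The interpolation has
$|\nabla\cos\Theta|\le C'\sin\vartheta$ wherever it is placed, and we place it
where $e^{|s|}\ge p_1C'$. No critical points appear, and (\ref{inner}) gives
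\begin{equation}\label{Theta}
\ln(p_1|\nabla\cos\Theta|)\le\psi+C_1|s|\,{\bf 1}_{|s|>s_0}
\le\psi+C_1s^2/s_0,
\end{equation}
with $C_1$ independent of $s_0$ and $p_1$. Finally, extend $\Theta-\vartheta$
to be odd and $2\pi$--periodic in $\vartheta$.

We now solve the boundary problem
\begin{equation}\label{rh}
\Theta(G(i\theta))=\theta .
\end{equation}
We use the following theorem of Shnirelman and Forstneri\v c \cite{shn,for}.
\emph{Let a smooth Jordan curve surrounding $0$ be assigned smoothly to each
point of the unit circle. Consider the zero--free holomorphic functions on the
disc, continuous up to the boundary, whose boundary values lie on these
curves. They are smooth up to the boundary, and their boundary graphs foliate
the torus formed by the curves. Thus exactly one passes through each point of
the torus, and it depends continuously on that point.}

Condition (\ref{rh}) places $b(e^{-i\theta})$ on the curve
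$\Theta^{-1}(\theta)-i\theta-\ln(c/2)$. These curves lie in
$|{\rm Im}\,b|<\pi$ and agree with the real axis outside a fixed compact set.
For $\theta=0$ the curve is the real axis, and $\theta\to-\theta$ conjugates
them. The substitution $k=(b-2\pi i)/(b+2\pi i)$ turns them into Jordan curves
around $0$ that agree with the unit circle near $k=1$.

The constants on the unit circle near $1$ are therefore solutions. By
uniqueness, every solution other than $k\equiv1$ omits the value $1$ on the
boundary. By continuity in the family, $k-1$ then has winding number zero, so
$b$ is holomorphic in the whole disc. These solutions are labelled by
$b(1)\in\mathbb R$, and uniqueness makes them real on the real axis. The real
number $b(0)$ depends continuously on $b(1)$ and equals it when $|b(1)|$ is
large. Hence some solution has $b(0)=0$.

For this solution, (\ref{rh}) shows that $e^G$ maps $t=0$ onto a regular
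Jordan curve. By the argument principle, $e^G$ is univalent as a function of
$e^z$. So $G$ is an embedding of the required form. Differentiating
(\ref{rh}) gives $\sin\theta\le|\nabla\cos\Theta|\,|G'|$, and (\ref{Theta})
yields
\[
\ln(p_1\sin\theta)-\psi_G(0,\theta)\le C_1\big(\ln(c/2)+{\rm Re}\,b\big)^2/s_0 .
\]
Since $b(0)=0$, the real and imaginary parts of $b$ have the same mean square
on the circle, which is at most $\pi^2$. Letting $s_0\to\infty$ and
$p_1\to p_0$ proves (\ref{unif}).

\subsection*{The bound and the case of equality}

On the horizon $\psi_0=\ln(A_0\sin\theta/4\pi)$. Combining (\ref{master}) with
(\ref{unif}), we find
\begin{equation}\label{tangent}
M\ge M_0+\frac c2\ln\frac A{A_0}
\end{equation}
for every black hole of our family with the same $J,\Gamma,\Phi_\infty$.
Applied to two such black holes, this shows that equal areas give equal masses
and that a larger area gives a larger mass. This completes (a). Taking $A_0=A$
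gives (\ref{penrose}).

For (c), use (\ref{master}) with $b=0$ and let $A_0\downarrow A_*$. By
(\ref{inner}), the boundary term is at least $-Cc(1+|\ln c|)$. This tends to
zero by (\ref{c0}).

Suppose now that $A=A_0$ and $M=M_0$. The $b_j$ form a normal family, so a
subsequence of the $G_j$ converges on $t>0$ to a conformal embedding $G$. The
bulk integrals in (\ref{master}) tend to zero. In the limit ${\cal E}_G=0$ and
$|v|$ is constant. Since $v$ vanishes at infinity, $\Psi_G=\Psi_0$. Then
$\beta$ is harmonic, vanishes on the axis and decays, so
\[
\beta=\sum_{k\ge1}\beta_ke^{-kt}\sin k\theta .
\]
The flux of $Y$ at infinity is $-\pi c\beta_1/2=-4(M-M_0)$, whence
$\beta_1=0$.

To remove the other coefficients we use three bounds, uniform in $j$, on
$0<t\le1$. The bound on ${\rm Im}\,b_j$ gives $|{\rm Re}\,G_j|\le C\ln(2/t)$.
The maximum principle gives ${\rm Im}\,e^{G_j}\ge\rho$. The distortion theorem
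for univalent maps of the exterior of a disc gives
$|(e^{G_j})'|\ge c\sinh t$. Together with (\ref{inner}) they imply
\begin{equation}\label{low}
\psi_{G_j}\ge\ln\sin\theta-C\ln(2/t).
\end{equation}

Let $t$ be small and $\sin\theta\ge t^{1/4}$. Compare the superharmonic
function $\psi_{G_j}$ at $(t,\theta)$ with its Poisson integral over the
half--disc of radius $\sqrt t$ centred at $(0,\theta)$. By (\ref{low}), the
arc costs at most $O(\sqrt t\,|\ln t|)$. On the diameter we use (\ref{unif})
and let $j\to\infty$. This gives $\beta(t,\theta)\ge-o(1)$ as $t\to0$,
uniformly for these $\theta$. The remaining angles have measure $O(t^{1/4})$,
and (\ref{low}) applies to them.

So the negative part of $\beta(t,\cdot)$ tends to zero in $L^1$. Because
$\beta_1=0$, we get $\int|\beta|\sin\theta\,d\theta\to0$. As
$|\sin k\theta|\le k\sin\theta$, every $\beta_k$ vanishes. Thus
$\psi_G=\psi_0$, $\Psi_G=\Psi_0$ and ${\cal E}_G=0$. By the remark after
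(\ref{ham}), the data on the image of $G$ are those of the black hole
exterior. The theorem is proved.

\subsection*{Particular cases}

For $d=1$, which is dilaton--axion gravity with $n$ vectors and includes pure
$N=4$ supergravity, the parameters can be eliminated. Here $B=(1+T)^2$. With
$C_i=(1+|\tau_i|)/(1-|\tau_i|)$ one finds
\[
M_0=\tfrac m2(C_1+C_2),\qquad V_\infty=\tfrac{m^2}2(C_1^2+C_2^2-2),\qquad
\nu_+=\tfrac{m^2}2(1+C_1C_2).
\]
Hence $M_0^2=\nu_++V_\infty/2$, and by (\ref{nu}) the two bounds read
\[
M^2\ge\frac A{16\pi}+\frac{V_\infty}2+\frac{4\pi(I+J^2)}A\quad(A>A_*),\qquad
M^2\ge\frac{V_\infty}2+\sqrt{I+J^2}.
\]
For $I=V_\infty^2/4$ these are the Kerr--Newman expressions.

For $d\ge2$ the invariant $I$ can be negative. If $J^2\le-I$, then (\ref{nu})
gives $\nu_++\nu_-\to\sqrt{|I|}$ as $A_0\downarrow A_*$. The mass does not
depend on $a$, so $M_{ext}$ is independent of $J$ on this whole interval.
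This has no counterpart in EM theory.

Finally, the theorem holds in $N=8$ supergravity, with $I$ the Cartan
invariant. The comparison and the choice of boundary used only (\ref{ham}),
the form (\ref{target}) of the target metric, and the fact that the target is
a symmetric space of nonpositive curvature. All of these hold for the axial
target $E_{8(8)}/SO(16)$ \cite{bmg}. Any pair $(\Gamma,\Phi_\infty)$ can be
brought by duality into the STU truncation \cite{ch,cc}. This truncation is
the case $d=3$, $n=0$ above, which supplies the required black hole.

\section{Conclusion and discussion}

The linear action on the matrix vector of \cite{bh}, applied to Kerr, yields
regular black holes for all charges, moduli and angular momenta and all areas
above $A_*$. We have shown that these solutions minimize the mass among
initial data that need not be stationary, and that they are the only
minimizers outside the horizon. Their extremal limit gives the optimal bound
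in terms of the conserved quantities and moduli alone.

The proof assumes axial symmetry, a maximal slice and a single inner end, and
it concerns the two--derivative action. We have not analysed equality in
(\ref{dain}). The construction (\ref{unif}) does not involve the matter
fields, so it may also be useful in other theories whose axial reduction has a
nonpositively curved target.

\end{document}
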